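# Common tidy subgroups for commuting automorphisms: a proof by counting cosets

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Willis proved that every finitely generated abelian group of automorphisms of a totally disconnected locally compact group has a common tidy subgroup, and that any group of automorphisms with a common tidy subgroup is abelian modulo the stabiliser of that subgroup. A short proof of these theorems, in their original generality, is given here. It assumes three basic facts about a single automorphism. The main point is that the scale of $\alpha$ is the value at $\alpha$ of a character dominated by the scale. This settles the converse at once, and reduces the passage from finite sets to finitely generated groups to the pigeonhole principle. The factoring into eigenfactors is not needed, and is deduced afterwards.

## 1. Introduction

Throughout, $G$ is a totally disconnected locally compact group and $\mathrm{Aut}(G)$ is its group of bicontinuous automorphisms. The image of a subgroup $U$ under $\alpha$ is written $\alpha U$. The *scale* of $\alpha$ is

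$$s(\alpha)=\min\{[\alpha U:\alpha U\cap U] : U\le G\text{ compact and open}\},\tag{1}$$

and a subgroup attaining the minimum is *tidy* for $\alpha$. A subgroup is tidy for a set of automorphisms if it is tidy for each member. For example, $\mathbf Z_p^n$ is tidy for the group of invertible diagonal matrices acting on $\mathbf Q_p^n$.

Following Willis [10], call $U$ *invariably tidy* for a set $\mathfrak a$ of automorphisms if $\gamma U$ is tidy for $\mathfrak a$ whenever $\gamma\in\langle\mathfrak a\rangle$. A group $\mathfrak H\le\mathrm{Aut}(G)$ has *local tidy subgroups* if each of its finite subsets has an invariably tidy subgroup. The analogue of simultaneous triangularisation proved in [10] has three parts, which are Theorems 3.4, 4.15 and 5.5 of that paper.

**A:** If a set $\mathfrak A$ of automorphisms has a tidy subgroup, and $\beta$ commutes with each member of $\mathfrak A$, then $\mathfrak A\cup\{\beta\}$ has a tidy subgroup.

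**B:** If $U$ is tidy for the group $\mathfrak H$, then the stabiliser of $U$ is normal in $\mathfrak H$. The quotient is abelian and torsion-free, and has no non-trivial infinitely divisible element.

**C:** A finitely generated group with local tidy subgroups has a tidy subgroup. This applies to every finitely generated abelian group.

These are proved in §3, §4 and §5 respectively. For any subgroup $K$ put $K_{\alpha\pm}=\bigcap_{n\ge0}\alpha^{\pm n}K$. The only results about tidy subgroups that will be assumed are the following, which concern one automorphism and are also assumed in [10].

**P1:** $s(\alpha^n)=s(\alpha)^n$ for $n\ge0$, [8, Corollary 3].

**P2:** The intersection of two subgroups tidy for $\alpha$ is tidy for $\alpha$, [8, Lemma 10].

**P3:** If $U$ is tidy for $\alpha$, then $U=U_{\alpha+}U_{\alpha-}$ and $s(\alpha)=[\alpha U_{\alpha+}:U_{\alpha+}]$.

In [8], **P3** is part of the definitions of tidiness and scale. That those definitions agree with (1) is [9, Theorem 3.1].

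In [10], **A** is obtained by following the structural tidiness criteria through a modified tidying procedure. Part **B** rests on a factoring of $U$ into $2^n$ subgroups and on a study of how automorphisms move the factors. Part **C** refines that factoring until it stabilises, by means of a product formula for relative scales. Shalom and Willis [6] adapt the method to nilpotent and polycyclic groups. The recent account [12] gives new proofs of **B** and of the factoring, using contraction groups and the theory of the nub, and leaves the existence theorem for separate treatment. The proofs of **A**, **B** and **C** below use no factoring beyond **P3**, no contraction groups and no analysis of accumulation points of orbits. They also give an explicit finite set of automorphisms on which to test tidiness in **C**. The eigenfactor decomposition and the formula for the scale are recovered in §6, on which nothing earlier depends.

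Several ideas are borrowed. Testing tidiness by the growth of indices goes back to Möller [2]. The use of the nub, the intersection of all tidy subgroups, for tidying is from [11]. The tidiness assertion in Lemma 3.1 is known, see Reid [5, Theorem 4.5] and the variant [10, Theorem 3.3]; it is given a counting proof here. Relative modular functions, the approximation of $U_{\alpha+}$ by tidy subgroups, and the plan of reducing **C** to a finite set all occur in [10]. The logarithm of the scale is used to define a norm in [1], and finite generation of scale-multiplicative semigroups is studied in [4]. Both papers start from the structure theory of [10], whereas §5 argues in the opposite direction. Another route to **B**, not taken here, is the theorem of [3] that homogeneous length functions vanish on commutators.

## 2. Tidying by Counting Cosets

For arbitrary subgroups $A$ and $B$ of $G$, write $[A:B]$ for $[A:A\cap B]$. This is the number of left cosets of $B$ which meet $A$. It increases with $A$, decreases with $B$, is preserved by automorphisms, and satisfies

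$$[A:C]\le[A:B][B:C],\qquad [A:B\cap C]\le[A:B][A:C].\tag{2}$$

A decreasing sequence of subgroups of bounded index is eventually constant. Hence, if $B_1\ge B_2\ge\cdots$, then

$$\Big[A:\bigcap\nolimits_n B_n\Big]=\sup_n\,[A:B_n].\tag{3}$$

Subgroups $A$ and $B$ are *commensurable* if $[A:B]$ and $[B:A]$ are finite. Given a subgroup $K$, the automorphisms $\gamma$ for which $\gamma K$ is commensurable with $K$ form a group, by (2). On this group

$$\Delta_K(\gamma):=\frac{[\gamma K:K]}{[K:\gamma K]}\tag{4}$$

is a homomorphism to the positive rationals. Indeed, $[A:B]/[B:A]=[A:D]/[B:D]$ for any $D$ of finite index in $A\cap B$, and one $D$ serves for all three of $K$, $\beta K$ and $\beta\gamma K$.

When $U$ is compact and open, $\Delta_U(\alpha)$ is the factor $\Delta(\alpha)$ by which $\alpha$ scales Haar measure, and so does not depend on $U$. Since $[U:\alpha U]=[\alpha^{-1}U:U]$, it follows that $\alpha$ and $\alpha^{-1}$ have the same tidy subgroups and that

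$$s(\alpha)=\Delta(\alpha)s(\alpha^{-1}).\tag{5}$$

Note also that, by (1), $U$ is tidy for $\alpha$ if and only if $\gamma U$ is tidy for $\gamma\alpha\gamma^{-1}$. Thus an automorphism commuting with $\alpha$ permutes the subgroups tidy for $\alpha$, and a subgroup tidy for a group $\mathfrak H$ is invariably tidy for $\mathfrak H$.

**Lemma 2.1.** *Let $U$ be a compact open subgroup, let $\alpha\in\mathrm{Aut}(G)$, and put $U^{(n)}=\bigcap_{k=0}^n\alpha^{-k}U$.*

(i). *Fix $n\ge1$. Then $U$ is tidy for $\alpha$ if and only if $U$ is tidy for $\alpha^n$ and $U\cap\alpha^{-n}U=U^{(n)}$.*

(ii). *If $U$ contains a subgroup tidy for $\alpha$, then some $U^{(n)}$ is tidy for $\alpha$.*

**Proof.** Since $U^{(k+1)}=U^{(k)}\cap\alpha^{-1}U^{(k)}$, we have

$$[U:U^{(n)}]=\prod_{k=0}^{n-1}[\alpha U^{(k)}:U^{(k)}].\tag{6}$$

Each factor is at least $s(\alpha)$. If $U$ is tidy, then all of them equal $s(\alpha)$, by **P2**. Hence $U$ is tidy if and only if $[U:U^{(n)}]=s(\alpha)^n$.

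(i) By **P1**,

$$[U:U^{(n)}]\ge[U:\alpha^{-n}U]\ge s(\alpha^n)=s(\alpha)^n.$$

The two conditions in (i) say precisely that both inequalities are equalities.

(ii) Let $T\le U$ be tidy. If no $U^{(k)}$ were tidy, (6) would give

$$(s(\alpha)+1)^n\le[U:U^{(n)}]\le[U:T^{(n)}]=[U:T]\,s(\alpha)^n$$

for every $n$, which is impossible. □

## 3. Tidy Subgroups Shared by Commuting Automorphisms

To make a subgroup tidy for $\beta$, we first arrange that it contains the nub of $\beta$ and then apply Lemma 2.1(ii). The next lemma shows that the first step can be made without losing tidiness for other automorphisms.

**Lemma 3.1.** *Let $U$ be tidy for $\alpha$ and let $N$ be a compact subgroup with $\alpha N=N$. Then:*

(i). *$M:=N\cap\bigcap_{k\in\mathbf Z}\alpha^kU$ has finite index in $N$; and*

(ii). *$V:=\bigcap_{x\in N}xUx^{-1}$ and $W:=VN$ are compact open subgroups tidy for $\alpha$.*

**Proof.** (i) The index $c=[N:U]$ is finite and equals $[N:\alpha^kU]$ for every $k$. By Lemma 2.1(i), $\bigcap_{|k|\le n}\alpha^kU=\alpha^nU\cap\alpha^{-n}U$, and this group meets $N$ in a subgroup of index at most $c^2$. Hence $[N:M]\le c^2$, by (3).

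(ii) Since $\alpha$ permutes the finite set $N/M$, there is $n\ge1$ such that $\alpha^n(x)\in xM$ for all $x\in N$. As $M\le\alpha^nU$, we get

$$\alpha^n(xUx^{-1})=x(\alpha^nU)x^{-1}\qquad(x\in N).$$

Therefore $[\alpha^n(xUx^{-1}):xUx^{-1}]=[\alpha^nU:U]=s(\alpha^n)$. There are at most $c$ distinct conjugates $xUx^{-1}$, and so $V$ is compact, open and, by **P2**, tidy for $\alpha^n$.

The operation $A\mapsto\bigcap_{x\in N}xAx^{-1}$ commutes with $\alpha$ and with intersections. It thus turns $U\cap\alpha^{-n}U=U^{(n)}$ into $V\cap\alpha^{-n}V=V^{(n)}$, and Lemma 2.1(i) shows that $V$ is tidy for $\alpha$.

Finally, $W$ is a compact open subgroup because $N$ normalises $V$. Since $\alpha W=(\alpha V)N$ and $N\le W$,

$$[\alpha W:W]=[\alpha V:W]\le[\alpha V:V]=s(\alpha).\qquad\square$$

**Theorem 3.2.** *Suppose that $U$ is tidy for a set $\mathfrak A\subseteq\mathrm{Aut}(G)$ and that $\beta$ commutes with every member of $\mathfrak A$. Then some compact open subgroup is tidy for $\mathfrak A\cup\{\beta\}$.*

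**Proof.** Let $N$ be the intersection of all subgroups tidy for $\beta$. Each $\alpha\in\mathfrak A$ permutes those subgroups, and so $\alpha N=N$. The group $W$ of Lemma 3.1 depends only on $U$ and $N$, and is therefore tidy for all of $\mathfrak A$.

Since $W$ is open and contains $N$, compactness shows that it contains a finite intersection of subgroups tidy for $\beta$. By **P2** and Lemma 2.1(ii), $W'=\bigcap_{k=0}^n\beta^{-k}W$ is tidy for $\beta$ for some $n$. Each $\beta^{-k}W$ is tidy for $\mathfrak A$, and hence so is $W'$, by **P2**. □

By induction, a finite commuting set has a tidy subgroup. Commutativity makes that subgroup invariably tidy, so abelian groups have local tidy subgroups.

## 4. Characters Dominated by the Scale

The converse theorem and the theorem on finitely generated groups both come from the homomorphism (4) with $K=U_{\alpha+}$. It is not necessary to identify the images of $K$ under other automorphisms, only to bound their indices.

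**Lemma 4.1.** *Let $U$ be invariably tidy for $\mathfrak a$, let $\alpha\in\mathfrak a\cup\mathfrak a^{-1}$, and put $K=U_{\alpha+}$. Then $\chi_\alpha:=\Delta_K$ is a homomorphism defined on all of $\langle\mathfrak a\rangle$. It satisfies $\chi_\alpha(\alpha)=s(\alpha)$ and*

$$\chi_\alpha(\beta)\,[K:\beta K]=[\beta K:K]\le s(\beta)\qquad(\beta\in\mathfrak a\cup\mathfrak a^{-1}).\tag{7}$$

**Proof.** The groups $V_n=\bigcap_{k=0}^n\alpha^kU$ decrease to $K$ and are tidy for $\beta$, by **P2**. Hence $[\beta K:V_n]\le[\beta V_n:V_n]=s(\beta)$, and (3) gives $[\beta K:K]\le s(\beta)$. In the same way, $[K:\beta K]=[\beta^{-1}K:K]\le s(\beta^{-1})$. Thus $\Delta_K$ is defined on $\mathfrak a$, and so on $\langle\mathfrak a\rangle$. Since $\alpha K\ge K$, its value at $\alpha$ is $s(\alpha)$, by **P3**. □

**Corollary 4.2.** *Let $U$ be invariably tidy for $\mathfrak a$, and suppose that $\eta\in\mathfrak a$ lies in the commutator subgroup of $\langle\mathfrak a\rangle$. Then $s(\eta)=s(\eta^{-1})=1$ and $\eta U=U$.*

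**Proof.** A homomorphism to an abelian group is trivial on commutators, so $s(\eta)=\chi_\eta(\eta)=1$. Likewise $s(\eta^{-1})=1$. Tidiness of $U$ now gives $\eta U\le U$ and $\eta^{-1}U\le U$. □

**Theorem 4.3.** *Let $U$ be tidy for the group $\mathfrak H$ and put $\mathfrak N=\{\alpha\in\mathfrak H:\alpha U=U\}$. Then $\mathfrak N$ is normal, and $\mathfrak H/\mathfrak N$ is a torsion-free abelian group in which only the identity is infinitely divisible.*

**Proof.** By Corollary 4.2 with $\mathfrak a=\mathfrak H$, the group $\mathfrak N$ contains the commutator subgroup. It is therefore normal with abelian quotient. The integer

$$\sigma(\alpha):=s(\alpha)s(\alpha^{-1})=[\alpha U:U][U:\alpha U]$$

depends only on $\alpha\mathfrak N$, and equals $1$ exactly when $\alpha\in\mathfrak N$. If $\beta\notin\mathfrak N$, then $\sigma(\beta^n)\ge2^n$ by **P1**. Hence $\beta\mathfrak N$ has infinite order, and a non-trivial element $\alpha\mathfrak N$ is not an $n$th power once $2^n>\sigma(\alpha)$. □

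## 5. Finitely Generated Groups

If $U$ is tidy for $\beta$ and $\gamma$, then (2) gives

$$[\beta\gamma U:U]\le[\beta\gamma U:\beta U][\beta U:U]=s(\beta)s(\gamma).\tag{8}$$

Thus $U$ is tidy for $\beta\gamma$ provided that $s(\beta\gamma)=s(\beta)s(\gamma)$. We shall split every sufficiently long element into two shorter ones in this way. The pigeonhole principle produces a splitting on which the scale is nearly multiplicative, and the following lemma shows that this is enough.

**Lemma 5.1.** *Let $\mathfrak H$ have local tidy subgroups.*

(i). *For $\beta,\gamma\in\mathfrak H$, the ratio $t=s(\beta)s(\gamma)/s(\beta\gamma)$ is either equal to $1$ or at least $2$.*

(ii). *The scale is constant on each coset of the commutator subgroup $\mathfrak H'$.*

**Proof.** (i) Put $\alpha=\beta\gamma$, choose $U$ invariably tidy for $\{\alpha,\beta,\gamma\}$, and let $K=U_{\alpha+}$ and $L=U_{\alpha-}$. By (5), $t$ also equals $s(\gamma^{-1})s(\beta^{-1})/s(\alpha^{-1})$. Since $\chi_\alpha(\beta)\chi_\alpha(\gamma)=s(\alpha)$, and similarly for the inverses, (7) yields

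$$[K:\beta K][K:\gamma K]\le t\qquad\text{and}\qquad[L:\beta^{-1}L][L:\gamma^{-1}L]\le t.$$

In particular, $t\ge1$. Suppose that $t<2$. Then all four indices equal $1$, so that $\beta K\ge K$ and $\beta L\le L$, and likewise for $\gamma$. By **P3**, $\beta U=(\beta K)(\beta L)\subseteq(\beta K)U$, whence

$$s(\beta)=[\beta U:U]\le[\beta K:U]\le[\beta K:K]=\chi_\alpha(\beta).$$

In the same way $s(\gamma)\le\chi_\alpha(\gamma)$. Multiplying these inequalities gives $t\le1$.

(ii) Each $\eta\in\mathfrak H'$ lies in the commutator subgroup of $\langle\mathfrak a\rangle$ for some finite $\mathfrak a\subseteq\mathfrak H$ containing $\eta$. Hence $s(\eta^{\pm1})=1$, by Corollary 4.2. Part (i) then gives $s(\beta\eta)\le s(\beta)\le s(\beta\eta)$. □

Given automorphisms $\alpha_1,\dots,\alpha_r$ and $\boldsymbol x\in\mathbf Z^r$, write $\alpha^{\boldsymbol x}=\alpha_1^{x_1}\cdots\alpha_r^{x_r}$ and $|\boldsymbol x|=\max_i|x_i|$.

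**Theorem 5.2.** *Suppose that $\mathfrak H=\langle\alpha_1,\dots,\alpha_r\rangle$ has local tidy subgroups. Then $\mathfrak H$ has a tidy subgroup. More precisely, let $q$ be a positive integer with $2^q\ge\prod_i s(\alpha_i)s(\alpha_i^{-1})$. Then every $U$ which is invariably tidy for the finite set*

$$\mathfrak f=\{\alpha^{\boldsymbol x}:|\boldsymbol x|\le q^r\}\cup\{\alpha_i\alpha_j\alpha_i^{-1}\alpha_j^{-1}:1\le i,j\le r\}$$

*is tidy for $\mathfrak H$.*

**Proof.** The set $\mathfrak f$ generates $\mathfrak H$, so every $\gamma U$ with $\gamma\in\mathfrak H$ is tidy for the listed commutators. These and their inverses have scale $1$, and therefore stabilise every $\gamma U$. Hence $U$ is stabilised by their normal closure, which is $\mathfrak H'$. By this and Lemma 5.1(ii), both $\gamma U$ and $s(\gamma)$ depend only on $\gamma\mathfrak H'$. It is thus enough to show that $U$ is tidy for each $\alpha^{\boldsymbol x}$.

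Put $\ell(\boldsymbol x)=\log_2s(\alpha^{\boldsymbol x})$. By Lemma 5.1 and **P1**, $\ell$ is subadditive and $\ell(m\boldsymbol x)=m\ell(\boldsymbol x)$ for integers $m\ge0$. Expanding in the standard basis gives

$$\ell(\boldsymbol e)+\ell(-\boldsymbol e)\le q|\boldsymbol e|\qquad(\boldsymbol e\in\mathbf Z^r).\tag{9}$$

We use induction on $n=|\boldsymbol x|$. The case $n\le q^r$ is part of the hypothesis, so let $n>q^r$. Divide $\mathbf R^r/\mathbf Z^r$ into $q^r$ half-open cubes of side $1/q$. As in Dirichlet's approximation theorem, two of the points $j\boldsymbol x/n$, $0\le j\le q^r$, lie in the same cube. Subtracting them gives an integer $k$ with $1\le k\le q^r<n$ and vectors $\boldsymbol y,\boldsymbol e\in\mathbf Z^r$ such that, with $\boldsymbol z=\boldsymbol x-\boldsymbol y$,

$$n\boldsymbol y=k\boldsymbol x+\boldsymbol e,\qquad n\boldsymbol z=(n-k)\boldsymbol x-\boldsymbol e,\qquad|\boldsymbol e|<n/q.\tag{10}$$

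Then $|\boldsymbol y|<k+1\le n$ and $|\boldsymbol z|<n-k+1\le n$. By induction, $U$ is tidy for $\alpha^{\boldsymbol y}$ and $\alpha^{\boldsymbol z}$. Moreover, (9) and (10) give

$$\ell(\boldsymbol y)+\ell(\boldsymbol z)\le\ell(\boldsymbol x)+\frac{\ell(\boldsymbol e)+\ell(-\boldsymbol e)}{n}<\ell(\boldsymbol x)+1.$$

Since $\alpha^{\boldsymbol y}\alpha^{\boldsymbol z}\in\alpha^{\boldsymbol x}\mathfrak H'$, Lemma 5.1(i) forces $s(\alpha^{\boldsymbol y})s(\alpha^{\boldsymbol z})=s(\alpha^{\boldsymbol y}\alpha^{\boldsymbol z})$. By (8), $U$ is tidy for $\alpha^{\boldsymbol y}\alpha^{\boldsymbol z}$, and hence for $\alpha^{\boldsymbol x}$. □

Abelian groups have local tidy subgroups by §3, and so the proofs of **A**, **B** and **C** are complete.

## 6. Eigenfactors and the Scale Function

The characters $\chi_\alpha$ also lead quickly to the analogues of eigenspaces and eigenvalues found in [10, Theorems 6.8 and 6.12]. In this section $\mathfrak H$ is finitely generated, $U$ is tidy for $\mathfrak H$, and $\mathfrak N$ is the stabiliser of $U$.

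**Definition 6.1.** A subgroup $V\le U$ is an *eigenfactor* if it is comparable under inclusion with $\alpha V$ for each $\alpha\in\mathfrak H$, and $V=\bigcap\{\alpha U:\alpha\in\mathfrak H,\ \alpha V\ge V\}$.

Let $\mathcal K$ consist of all intersections of non-empty families of the groups $U_{\alpha+}$, $\alpha\in\mathfrak H$. Its largest member is $U$ and its smallest is the eigenfactor $U_0:=\bigcap_{\alpha\in\mathfrak H}\alpha U$.

**Lemma 6.2.** *The set $\mathcal K$ is finite. For $K\in\mathcal K$ and $\beta\in\mathfrak H$, the group $\beta K$ is commensurable with $K$, and*

$$K_{\beta\pm}=K\cap U_{\beta\pm},\qquad K=K_{\beta+}K_{\beta-}.\tag{11}$$

*In particular, $\beta K\ge K$ if and only if $K\le U_{\beta+}$.*

**Proof.** By (7), $\chi_\alpha(\gamma)$ has numerator at most $s(\gamma)$ and denominator at most $s(\gamma^{-1})$. Since $\mathfrak H$ is finitely generated, only finitely many characters $\chi_\alpha$ occur. If $\chi_\alpha=\chi_\beta$, then $\chi_\alpha(\beta)=s(\beta)$, and (7) gives $\beta U_{\alpha+}\ge U_{\alpha+}$. Hence $U_{\alpha+}\le U_{\beta+}$, and equality holds by symmetry. Thus $\mathcal K$ is finite. Commensurability follows from Lemma 4.1 and (2).

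Each $K\in\mathcal K$ is the intersection of a decreasing sequence of subgroups $T\le U$ tidy for $\beta$. By compactness, it suffices to prove (11) for such a $T$. The second identity is then **P3**. For the first, put $N=U_{\beta+}\cap U_{\beta-}$ and $E=T_{\beta-}\cap N$, so that $T\cap U_{\beta+}=T_{\beta+}E$ by **P3**. Now $\beta N=N$ and $\beta E\le E$, and $E$ has finite index in $N$ by Lemma 3.1(i). Hence $\beta E=E$, and so $E\le T_{\beta+}$. The other sign follows on replacing $\beta$ by $\beta^{-1}$. □

**Lemma 6.3.** *Every eigenfactor belongs to $\mathcal K$, and every member of $\mathcal K$ is a product of eigenfactors. For each eigenfactor $V\ne U_0$ there are an integer $t_V\ge2$ and a surjective homomorphism $\rho_V:\mathfrak H\to\mathbf Z$ with $\Delta_V=t_V^{\rho_V}$. Moreover, $V\le U_{\beta+}$ if and only if $\rho_V(\beta)\ge0$, so that $\rho_V$ determines $V$.*

**Proof.** If $\alpha V\ge V$, then $\alpha^nV\ge V$ for all $n\ge0$. The second condition in Definition 6.1 may therefore be written $V=\bigcap\{U_{\alpha+}:\alpha V\ge V\}$, and by Lemma 6.2 this says that $V\in\mathcal K$. If $K\in\mathcal K$ is not an eigenfactor, then some $\beta K$ is incomparable with $K$, and (11) writes $K$ as a product of two smaller members of $\mathcal K$. Induction proves the first sentence.

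Let $V\ne U_0$ be an eigenfactor. Each value $\Delta_V(\beta)$ is an integer or the reciprocal of one, and is at least $1$ exactly when $\beta V\ge V$. The image of $\Delta_V$ is thus a discrete subgroup of the positive reals. It is non-trivial, since otherwise $V$ would be $\mathfrak H$-invariant and equal to $U_0$. Take $t_V$ to be its generator greater than $1$. The last assertion follows from Lemma 6.2. □

The separation by hyperplanes in the next proof is that of [10, Theorem 6.8].

**Theorem 6.4.** *The eigenfactors other than $U_0$ can be listed without repetition as $V_1,\dots,V_p$ so that*

$$U=U_0V_1\cdots V_p\qquad\text{and}\qquad s(\alpha)=\prod_{j=1}^p t_{V_j}^{\max\{\rho_{V_j}(\alpha),\,0\}}\quad(\alpha\in\mathfrak H).$$

**Proof.** For $K\in\mathcal K$, let $\mathcal E(K)$ be the set of eigenfactors other than $U_0$ contained in $K$. We prove two claims by induction on $|\mathcal E(K)|$. The first is that $K$ is the product of $U_0$ and the members of $\mathcal E(K)$, each taken once, in some order. The second is that

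$$[\alpha K:K]=\prod_{V\in\mathcal E(K)}[\alpha V:V]\qquad\text{whenever }K\le U_{\alpha+}.\tag{12}$$

The theorem follows on taking $K=U$ in the first claim and $K=U_{\alpha+}$ in the second.

If $|\mathcal E(K)|\le1$, then $K$ is itself an eigenfactor, by Lemma 6.3, and both claims hold. Otherwise choose distinct $V,W\in\mathcal E(K)$. Being distinct surjections onto $\mathbf Z$, the maps $\rho_V$ and $\rho_W$ are not positive multiples of each other. The conditions $\rho_V>0>\rho_W$, and $\rho_X\neq0$ for all $X\in\mathcal E(K)$, therefore define a non-empty open cone in $\mathbf R\otimes(\mathfrak H/\mathfrak N)$. Choose $\beta\in\mathfrak H$ whose image lies in this cone, and put $A=K_{\beta+}$ and $B=K_{\beta-}$. Then $\mathcal E(A)$ and $\mathcal E(B)$ partition $\mathcal E(K)$ into two smaller sets. Since $K=AB$, and every eigenfactor contains $U_0$, the first claim follows.

As $\mathcal E(A\cap B)$ is empty, $A\cap B=U_0$. Suppose that $K\le U_{\alpha+}$, so that each of $K$, $A$ and $B$ is contained in its image under $\alpha$. The compact group $\alpha A\times\alpha B$ acts transitively on $\alpha K$ by $g\mapsto agb^{-1}$, preserving Haar measure. Hence the map $(a,b)\mapsto ab^{-1}$ carries normalised Haar measure to normalised Haar measure. The inverse image of $K=AB$ is $A\times B$, because $\alpha A\cap\alpha B=U_0=A\cap B$. Comparing measures gives $[\alpha K:K]=[\alpha A:A][\alpha B:B]$, and (12) follows by induction. □

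*Remark* 6.5. Let $\mathfrak H$ be any group with local tidy subgroups, not necessarily finitely generated, and put $\|\alpha\|=\log_2\big(s(\alpha)s(\alpha^{-1})\big)$. By Lemma 5.1, the zero set $\mathfrak N$ of this function is a subgroup containing $\mathfrak H'$. The function induced on $\mathfrak H/\mathfrak N$ is subadditive, satisfies $\|\alpha^n\|=|n|\,\|\alpha\|$, and is at least $1$ away from the identity. Steprāns [7] proved that an abelian group carrying such a function is free. With that theorem one also recovers [10, Corollary 6.15], that $\mathfrak H/\mathfrak N$ is free abelian.
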